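\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Rational homotopy equivalences and the cobar construction, without loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivera, Wierstra and Zeinalian proved that a map of path-connected pointed spaces is an isomorphism on the fundamental group and on the rationalized higher homotopy groups exactly when it induces a quasi-isomorphism between the cobar constructions of the rational singular chains. Their proof rests on an extension of Adams' cobar theorem to non-simply connected spaces. We give a short proof that uses no form of Adams' theorem and no loop spaces. The cobar construction is graded by the fundamental group, and this grading reduces the theorem to an elementary K\"unneth lemma. We also give a direct proof that the singular chains have no cocommutative model up to this notion of equivalence.
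\end{abstract}

\maketitle

\section{Introduction}

How much of the rational homotopy type of a space with arbitrary fundamental group can be read from its rational singular chains? The answer depends on which maps of chain coalgebras are regarded as equivalences. Quasi-isomorphisms correspond to the $\Q$-completion of Bousfield and Kan, which may lose the fundamental group. Their fiberwise $\Q$-completion $\Q_\infty^*$ keeps the fundamental group and rationalizes the higher homotopy groups \cite{BK71}, \cite{BK72}. A map that becomes a weak homotopy equivalence under $\Q_\infty^*$ is called a \emph{$\pi_1$-rational homotopy equivalence}.

Write $C_*(X,b;\kk)$ for the dg coalgebra of normalized singular chains with all vertices at $b$. A map of coaugmented dg coalgebras is an \emph{$\Omega$-quasi-isomorphism} if the cobar functor $\Omega$ turns it into a quasi-isomorphism. The purpose of this paper is to simplify the proof of the following result of Rivera, Wierstra and Zeinalian.

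\begin{theorem}[\cite{RWZ19}]\label{main}
For a continuous map $f\colon (X,b)\to(Y,c)$ of pointed path-connected spaces, the following conditions are equivalent.
\begin{enumerate}
\item $f$ is a $\pi_1$-rational homotopy equivalence.
\item $\pi_1(f)$ is an isomorphism, and so is $\pi_n(f)\otimes\Q$ for every $n\geq 2$.
\item $C_*(f;\Q)\colon C_*(X,b;\Q)\to C_*(Y,c;\Q)$ is an $\Omega$-quasi-isomorphism.
\item $\pi_1(f)$ is an isomorphism, and so is $H_*(X;f^*W)\to H_*(Y;W)$ for every left $\Q[\pi_1(Y,c)]$-module $W$.
\end{enumerate}
\end{theorem}

The equivalence of (1), (2) and (4) is classical; the difficulty lies in (3). The proof in \cite{RWZ19} first identifies $\Omega C_*(X,b;\Q)$, as a dg bialgebra, with the chains on the based loop space. This uses the extension of Adams' theorem \cite{A56} due to Rivera and Zeinalian \cite{RZ16}. It then applies the Milnor--Moore theorem in one direction and a comparison with the bar construction \cite{RWZ18} in the other. The version over arbitrary fields in \cite{RWZ20} also goes through the extended Adams theorem.

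Both halves of this route have since been shortened. Other proofs of the extended Adams theorem were given by Chuang, Holstein and Lazarev through derived localization \cite{CHL18}, and by Rivera through the homotopy coherent nerve \cite{R19}. Rivera and Wang \cite{RW25} gave an elementary one: they lift strings of simplices to the universal cover, compare the one-object and many-object cobar constructions, and apply Adams' simply connected theorem. Chuang and Lazarev \cite[Lemma 5.3]{CL19} characterized the maps that induce quasi-isomorphisms on loop space chains, using the Serre, bar and cobar spectral sequences and no Hopf algebra structure. The combination of \cite{RW25} and \cite{CL19} is the simplest earlier route to Theorem \ref{main} that we know.

The proof below omits the comparison with loop spaces altogether. Give each simplex a \emph{weight} in $\pi=\pi_1(X,b)$, namely the class of the edge from its first vertex to its last. After adding $1$ to the generators of degree zero, the cobar differential preserves weights. Now a nonzero $\pi$-graded $\Q[\pi]$-module has nonzero coinvariants. This is exactly what is needed to compare the acyclic twisted tensor products of $X$ and $Y$ by looking at a lowest nonzero homology group. The treatment of (3) is self-contained, works over any nonzero commutative ring, and needs only the spectral sequence of one filtered complex. Conditions (1) and (2) are reached through two classical facts about localization, which do not involve the cobar construction.

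The ingredients have precedents. The twisted tensor product is Brown's \cite{B59}, and its acyclicity is classical \cite{A56}, \cite{HMS74}. The lowest-degree argument is the one behind the Moore--Zeeman comparison theorem \cite{Z57}, as used in Adams' original proof. The shift of generators appears in \cite{HT10} and \cite{R19}, and the description of $H_0$ and of local coefficients appears in \cite{RWZ18}. The weight of a word records the endpoint of its lift to the universal cover, so it is an algebraic counterpart of the lifting in \cite{RW25}. The freeness of $\pi$-graded $\Q[\pi]$-modules is the simplest case of Dade's theorem \cite{D80}. Our contribution is the observation that these combine to prove Theorem \ref{main} directly.

Section 2 contains two algebraic lemmas, and Section 3 proves Theorem \ref{main}. In Section 4, which is not needed for Theorem \ref{main}, we reprove the second result of \cite{RWZ19}, on the nonexistence of cocommutative models.

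\section{Algebraic preliminaries}

Throughout, $\kk$ is a nonzero commutative ring, unadorned tensor products are over $\kk$, and differentials have degree $-1$.

\subsection{The cobar construction}
Let $(C,\partial,\Delta)$ be a coaugmented dg coalgebra, let $b\in C_0$ be the image of $1\in\kk$, and write $\Delta x=\sum x'\otimes x''$. The \emph{cobar construction} $\Omega C$ is the tensor algebra on $s^{-1}(C/\kk b)$. We write $[x]$ for the generator determined by $x\in C$, so that $[x]$ has degree $|x|-1$ and $[b]=0$. The differential is the derivation given by
\begin{equation}\label{cobar}
D[x]=-[\partial x]+\sum(-1)^{|x'|}[x'][x''].
\end{equation}

Suppose that $C$ is \emph{connected}, that is, nonnegatively graded with $C_0=\kk b$. Then $\Omega C$ is nonnegatively graded. The \emph{twisted tensor product} $P(C)$ is the right $\Omega C$-module $C\otimes\Omega C$ with differential
\begin{equation}\label{twisted}
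d(x\otimes a)=\partial x\otimes a+(-1)^{|x|}x\otimes Da-\sum(-1)^{|x'|}x'\otimes[x'']a .
\end{equation}
The identity $d^2=0$ follows from \eqref{cobar}, coassociativity, and the fact that $\partial$ is a coderivation. Thus $P(C)$ is a right dg $\Omega C$-module, natural in $C$.

\begin{lemma}\label{acyclic}
The homology of $P(C)$ is a copy of $\kk$ in degree $0$, generated by $b\otimes1$.
\end{lemma}

\begin{proof}
Put $U=C_{>0}\otimes\Omega C$, and let $I\subset\Omega C$ be the span of the nonempty words. As a graded module, $P(C)=\kk(b\otimes1)\oplus U\oplus(b\otimes I)$. For $|x|>0$, formula \eqref{twisted} gives $d(x\otimes a)\equiv-b\otimes[x]a$ modulo $U$. The map $x\otimes a\mapsto[x]a$ is a bijection $U\to I$. Hence $d$ is injective on $U$, and $P(C)=\kk(b\otimes1)\oplus U\oplus dU$.
\end{proof}

\subsection{A K\"unneth lemma}
Let $A$ be a nonnegatively graded dg algebra and put $R=H_0(A)$. Through the projection $A\to R$, any $R$-module is a dg $A$-module concentrated in degree $0$. Call a right dg $A$-module $P$ \emph{semifree} if its underlying graded module is $V\otimes A$, where $V$ is nonnegatively graded and $\kk$-free in each degree. In that case
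\[
\overline P:=P\otimes_AR=V\otimes R
\]
is a nonnegatively graded complex of free right $R$-modules.

\begin{lemma}\label{kunneth}
Let $P$ be semifree, let $M$ be a nonnegatively graded left dg $A$-module, and let $m,n\geq0$. Suppose that $H_p(\overline P)=0$ for $p<m$ and $H_q(M)=0$ for $q<n$. Then $H_i(P\otimes_AM)=0$ for $i<m+n$, and
\[
H_{m+n}(P\otimes_AM)\cong H_m(\overline P)\otimes_RH_n(M).
\]
In particular, $P\otimes_AM$ is acyclic whenever $\overline P$ or $M$ is acyclic.
\end{lemma}

\begin{proof}
For $v\in V_p$ we have $dv\in\bigoplus_{j\geq0}V_{p-1-j}\otimes A_j$. So $P\otimes_AM=V\otimes M$ is filtered by the subcomplexes $V_{\leq p}\otimes M$. The resulting first quadrant spectral sequence has $E^1_{p,q}=V_p\otimes H_q(M)$, and $d^1$ comes from the component $j=0$ of $dv$. Therefore
\[
E^2_{p,q}=H_p\bigl(\overline P\otimes_RH_q(M)\bigr).
\]
Let $Z_m\subset \overline P_m$ be the cycles. The exact sequence $0\to Z_m\to\overline P_m\to\dots\to\overline P_0\to0$ splits because each $\overline P_p$ is free. So $\overline P$ is the direct sum of a contractible complex and the complex $\cdots\to\overline P_{m+1}\to Z_m\to0$. It follows that $E^2_{p,q}=0$ if $p<m$ or $q<n$, and, by right exactness of the tensor product, that $E^2_{m,n}=H_m(\overline P)\otimes_RH_n(M)$. This is the only possibly nonzero term of total degree at most $m+n$, and all differentials into or out of it vanish.
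\end{proof}

\section{Coalgebras and $\pi_1$-rational homotopy equivalences}

We first fix notation and state the classical facts that will be used.

\begin{definition}
For a pointed path-connected space $(X,b)$, let $\mathrm{Sing}(X,b)$ be the simplicial set of singular simplices whose vertices all lie at $b$. Let $C_X=C_*(X,b;\kk)$ be its normalized chain complex. This is a connected dg coalgebra under the Alexander--Whitney coproduct
\[
\Delta\sigma=\sum_{i=0}^n\sigma_{0\dots i}\otimes\sigma_{i\dots n},
\]
where $\sigma$ is an $n$-simplex and subscripts list the vertices of a face. Put $A_X=\Omega C_X$ and $P_X=P(C_X)$.
\end{definition}

As usual, $\mathrm{Sing}(X,b)$ is a deformation retract of the full singular complex, so it computes the homology of $X$ with any local coefficients. We write $\widetilde X$ for the universal cover of $X$; if $X$ has none, we use that of $|\mathrm{Sing}(X,b)|$. A pointed map $f$ has a pointed lift $\widetilde f$.

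\begin{theorem}[Bousfield--Kan {\cite[I.8 and V.3]{BK72}}]\label{BK}
There is a natural fibration $\Q_\infty\widetilde X\to\Q_\infty^*X\to B\pi_1(X,b)$. Its fiber is simply connected, and $\pi_n(\Q_\infty\widetilde X)\cong\pi_n(\widetilde X)\otimes\Q$ naturally for $n\geq2$.
\end{theorem}

\begin{theorem}[Whitehead--Serre, {\cite[Theorem 8.6]{FHT01}}]\label{serre}
A map of simply connected spaces is an isomorphism on $\pi_*\otimes\Q$ if and only if it is an isomorphism on $H_*(-;\Q)$.
\end{theorem}

We now grade $A_X$ by $\pi=\pi_1(X,b)$. For a simplex $\sigma$ of $\mathrm{Sing}(X,b)$ of dimension $n\geq1$, let $g(\sigma)\in\pi$ be the class of the loop $\sigma_{0n}$, and set
\[
\gen\sigma=\begin{cases}1+[\sigma]&\text{if }n=1,\\ [\sigma]&\text{if }n\geq2.\end{cases}
\]
Then $A_X$ is the free graded algebra on the elements $\gen\sigma$ with $\sigma$ nondegenerate. For degenerate $\sigma$, the element $\gen\sigma$ is $1$ if $n=1$ and $0$ if $n\geq2$. In these generators \eqref{cobar} reads
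\begin{equation}\label{inner}
D\gen\sigma=\sum_{i=1}^{n-1}(-1)^i\bigl(\gen{\sigma_{0\dots i}}\gen{\sigma_{i\dots n}}-\gen{d_i\sigma}\bigr).
\end{equation}
Indeed, for $n\geq3$ the terms $-[d_0\sigma]$ and $(-1)^{n-1}[d_n\sigma]$ of $-[\partial\sigma]$ are absorbed by the products with $i=1$ and $i=n-1$. For $n=2$ both sides equal $[\sigma_{02}]-[\sigma_{01}]-[\sigma_{12}]-[\sigma_{01}][\sigma_{12}]$, and for $n=1$ both are zero.

For $g\in\pi$, let $A_X^g$ be the span of the words $\gen{\sigma_1}\cdots\gen{\sigma_r}$ in nondegenerate simplices with $g(\sigma_1)\cdots g(\sigma_r)=g$. The empty word has weight the identity $e$. Clearly $A_X=\bigoplus_{g}A_X^g$ and $A_X^gA_X^h\subset A_X^{gh}$. Also $\gen\sigma\in A_X^{g(\sigma)}$ for every $\sigma$, degenerate or not.

\begin{lemma}\label{weights}
\leavevmode
\begin{enumerate}
\item[(i)] Each $A_X^g$ is a subcomplex, and a pointed map $f\colon X\to Y$ sends $A_X^g$ into $A_Y^{\pi_1(f)(g)}$.
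\item[(ii)] Sending $\gen\gamma$ to $g(\gamma)$, for each loop $\gamma$, defines a natural isomorphism of algebras $H_0(A_X)\cong\kk[\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<i<n$. The face $d_i\sigma$ contains the edge $\sigma_{0n}$, so $g(d_i\sigma)=g(\sigma)$. The triangle $\sigma_{0in}$ shows that $g(\sigma_{0\dots i})g(\sigma_{i\dots n})=g(\sigma)$. Hence every term of \eqref{inner} has weight $g(\sigma)$. The second assertion holds because $f$ sends $\gen\sigma$ to $\gen{f\sigma}$.

(ii) By \eqref{inner}, $H_0(A_X)$ is the algebra of the monoid generated by the loops at $b$, subject to the following relations: the constant loop is $1$, and $\sigma_{01}\cdot\sigma_{12}=\sigma_{02}$ for every $2$-simplex $\sigma$. This monoid maps onto $\pi$. Any two loops are the edges $\sigma_{01},\sigma_{12}$ of some $2$-simplex, so every word equals a single loop. Any two homotopic loops are the edges $\sigma_{01},\sigma_{02}$ of a $2$-simplex with $\sigma_{12}$ constant, so they are equal in the monoid. The map to $\pi$ is therefore bijective.
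\end{proof}

Let $W$ be a left $\kk[\pi]$-module, viewed as a dg $A_X$-module by (ii). On $W$, the element $[\gamma]$ acts as $g(\gamma)-1$ for a loop $\gamma$, and elements of positive degree act as zero. So by \eqref{twisted} the differential of $P_X\otimes_{A_X}W=C_X\otimes W$ is
\[
\sigma\otimes w\longmapsto\sum_{i=0}^{n-1}(-1)^id_i\sigma\otimes w+(-1)^nd_n\sigma\otimes g(\sigma_{n-1,n})w .
\]
This is the usual boundary operator for local coefficients. Thus, naturally,
\begin{equation}\label{local}
H_*(P_X\otimes_{A_X}W)=H_*(X;W),\qquad H_*(\overline{P}_X)=H_*(X;\kk[\pi])=H_*(\widetilde X;\kk).
\end{equation}
In particular $H_0(\overline P_X)$ is the trivial right $\kk[\pi]$-module $\kk$.

\begin{proposition}\label{key}
For a map $f\colon(X,b)\to(Y,c)$ of pointed path-connected spaces, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The induced map $\varphi\colon A_X\to A_Y$ is a quasi-isomorphism.
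\item[(b)] $\pi_1(f)$ and $H_*(\widetilde f;\kk)$ are isomorphisms.
\item[(c)] $\pi_1(f)$ is an isomorphism, and so is $H_*(X;f^*W)\to H_*(Y;W)$ for every left $\kk[\pi_1(Y,c)]$-module $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{weights}(ii), $H_0(\varphi)$ is the linearization of $\pi_1(f)$, and a map of sets is bijective if its linearization is. So all three conditions imply that $\pi_1(f)$ is an isomorphism. We assume this, call both groups $\pi$, and put $R=\kk[\pi]$.

Factor the induced map $P_X\to P_Y$ as
\[
P_X\xrightarrow{\ u\ }P_X\otimes_{A_X}A_Y\xrightarrow{\ v\ }P_Y,
\qquad u=1\otimes\varphi,\quad v=C_*(f)\otimes1 .
\]
The composite sends $b\otimes 1$ to $c\otimes1$, so it is a quasi-isomorphism by Lemma \ref{acyclic}. Hence $u$ is a quasi-isomorphism if and only if $v$ is. It remains to match $u$ with (a), and $v$ with (b) and (c).

\smallskip
\emph{The map $u$.} Let $N$ be the mapping cone of $\varphi$, a nonnegatively graded left dg $A_X$-module. The cone of $u$ is $P_X\otimes_{A_X}N$. If $N$ is acyclic, then so is this cone, by Lemma \ref{kunneth}. Otherwise, let $n$ be least with $H_n(N)\neq0$. Lemma \ref{kunneth} with $m=0$ gives
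\[
H_n(P_X\otimes_{A_X}N)\cong\kk\otimes_RH_n(N).
\]
By Lemma \ref{weights}(i), $N=\bigoplus_gN^g$, where $N^g$ is the cone of $A_X^g\to A_Y^g$. An element $g\in\pi$ acts on homology as multiplication by $\gen\gamma$, for a loop $\gamma$ in the class $g$. It therefore maps $H_n(N^e)$ to $H_n(N^g)$, with inverse given by the action of $g^{-1}$. So $H_n(N)\cong R\otimes H_n(N^e)$ as a left $R$-module, and
\[
\kk\otimes_RH_n(N)\cong H_n(N^e)\neq0 .
\]
Thus $u$ is a quasi-isomorphism if and only if (a) holds.

\smallskip
\emph{The map $v$.} Let $L$ be the mapping cone of $v$. It is a semifree right dg $A_Y$-module, generated by $C_Y\oplus sC_X$. By \eqref{local}, condition (b) says that $\overline L$ is acyclic, and (c) says that $L\otimes_{A_Y}W$ is acyclic for every $R$-module $W$. If $\overline L$ is acyclic, then Lemma \ref{kunneth} shows that $L=L\otimes_{A_Y}A_Y$ and all $L\otimes_{A_Y}W$ are acyclic. Otherwise, let $m$ be least with $H_m(\overline L)\neq0$. Then (c) fails for $W=R$, and Lemma \ref{kunneth} with $M=A_Y$ and $n=0$ gives
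\[
H_m(L)\cong H_m(\overline L)\otimes_RR\neq0 .
\]
Thus (b) and (c) each hold if and only if $v$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{BK} and the long exact sequence of a fibration, the homotopy groups of $\Q_\infty^*X$ are naturally $\pi_1(X,b)$ in degree $1$ and $\pi_n(X,b)\otimes\Q$ in degrees $n\geq2$. So (1) and (2) are equivalent. Now take $\kk=\Q$ in Proposition \ref{key}. Theorem \ref{serre}, applied to $\widetilde f$, shows that (2) is equivalent to (b). Condition (3) is (a), and condition (4) is (c).
\end{proof}

\begin{remark}
The weights are used only to pass from $H_n(N)\neq0$ to $\kk\otimes_RH_n(N)\neq0$. For simply connected spaces there is nothing to prove at this step. For general modules the implication is false, as the rational sign representation of $\Z/2$ shows.
\end{remark}

\section{Cocommutative models}

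In \cite[Section 4]{RWZ19} it is shown that, over a field of characteristic zero, no functor assigns to each pointed path-connected space a cocommutative dg coalgebra connected to its chains by a zig-zag of $\Omega$-quasi-isomorphisms. The proof there uses the extended Adams theorem, the Poincar\'e--Birkhoff--Witt theorem, and Quillen's theorem that enveloping algebras commute with homology. We keep its idea of testing on a finite fundamental group, and replace these three results by Lemma \ref{weights}(ii) and a computation with one idempotent. Since a zig-zag of $\Omega$-quasi-isomorphisms induces an isomorphism of cobar homology algebras, the following statement suffices.

\begin{theorem}
Let $\kk$ be a field of characteristic different from $2$, and let $(X,b)$ be path-connected with $\pi_1(X,b)=\Z/2$. There is no cocommutative coaugmented dg coalgebra $E$ with $H_*(\Omega E)\cong H_*(A_X)$ as graded algebras.
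\end{theorem}

\begin{proof}
Suppose that $E$ is such a coalgebra. Give the tensor algebra $\Omega E$ the coproduct $\nabla$ for which all generators are primitive, as in \cite[Appendix B]{Q69}. By cocommutativity, the quadratic term of \eqref{cobar} equals
\[
\tfrac12\sum(-1)^{|x'|}\Bigl([x'][x'']-(-1)^{(|x'|-1)(|x''|-1)}[x''][x']\Bigr).
\]
Graded commutators of primitive elements are primitive. So $D$ sends generators to primitive elements, and $\nabla$ is a chain map. Thus $H_*(\Omega E)$ is a graded bialgebra. It vanishes in negative degrees, so $H_0(\Omega E)$ is a bialgebra as well.

By Lemma \ref{weights}(ii), $H_0(\Omega E)\cong\kk[\Z/2]\cong\kk\times\kk$ as an algebra. The kernel of the counit is therefore spanned by a nonzero idempotent $t$, and
\[
\nabla t=t\otimes1+1\otimes t+\lambda\, t\otimes t
\]
for some $\lambda\in\kk$. Let $I\subset\Omega E$ be the span of the nonempty words. Represent $t$ by a cycle in $I$ whose words all have length less than some $r\geq2$. The iterated reduced coproduct $I\to I^{\otimes r}$ is a chain map that kills such words, and on homology it sends $t$ to $\lambda^{r-1}t^{\otimes r}$. Hence $\lambda=0$. But then
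\[
\nabla t=\nabla(t^2)=(t\otimes1+1\otimes t)^2=\nabla t+2\,t\otimes t,
\]
which is impossible.
\end{proof}

\begin{thebibliography}{RWZ20}

\bibitem[A56]{A56} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem[BK71]{BK71} A. K. Bousfield and D. M. Kan, \emph{Localization and completion in homotopy theory}, Bull. Amer. Math. Soc. 77 (1971), 1006--1010.

\bibitem[BK72]{BK72} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[B59]{B59} E. H. Brown, Jr., \emph{Twisted tensor products, I}, Ann. of Math. 69 (1959), 223--246.

\bibitem[CHL18]{CHL18} J. Chuang, J. Holstein and A. Lazarev, \emph{Homotopy theory of monoids and derived localization}, arXiv:1810.00373.

\bibitem[CL19]{CL19} J. Chuang and A. Lazarev, \emph{Homological epimorphisms, homotopy epimorphisms and acyclic maps}, arXiv:1908.11283.

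\bibitem[D80]{D80} E. C. Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.

\bibitem[FHT01]{FHT01} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem[HT10]{HT10} K. Hess and A. Tonks, \emph{The loop group and the cobar construction}, Proc. Amer. Math. Soc. 138 (2010), 1861--1876.

\bibitem[HMS74]{HMS74} D. Husemoller, J. C. Moore and J. Stasheff, \emph{Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra 5 (1974), 113--185.

\bibitem[Q69]{Q69} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem[R19]{R19} M. Rivera, \emph{Adams' cobar construction revisited}, Doc. Math. 27 (2022); arXiv:1910.08455.

\bibitem[RW25]{RW25} M. Rivera and Y. Wang, \emph{Comparing dg category models for path spaces via $A_\infty$-functors}, arXiv:2510.01080.

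\bibitem[RWZ18]{RWZ18} M. Rivera, F. Wierstra and M. Zeinalian, \emph{The functor of singular chains detects weak homotopy equivalences}, arXiv:1808.10237.

\bibitem[RWZ19]{RWZ19} M. Rivera, F. Wierstra and M. Zeinalian, \emph{Rational homotopy equivalences and singular chains}, Algebr. Geom. Topol. 21 (2021), no.~3; arXiv:1906.03655.

\bibitem[RWZ20]{RWZ20} M. Rivera, F. Wierstra and M. Zeinalian, \emph{The simplicial coalgebra of chains determines homotopy types rationally and one prime at a time}, Trans. Amer. Math. Soc. 375 (2022), 3267--3303.

\bibitem[RZ16]{RZ16} M. Rivera and M. Zeinalian, \emph{Cubical rigidification, the cobar construction, and the based loop space}, Algebr. Geom. Topol. 18 (2018), 3789--3820.

\bibitem[Z57]{Z57} E. C. Zeeman, \emph{A proof of the comparison theorem for spectral sequences}, Proc. Cambridge Philos. Soc. 53 (1957), 57--62.

\end{thebibliography}

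\end{document}
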